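\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\w}{{\boldsymbol w}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\st}{\mathrm{st}}
\newcommand{\HMF}{\mathrm{HMF}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
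\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}

\title{A lower bound for the Euler form of matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an isolated hypersurface singularity of corank at most four we prove that the
Euler characteristic $\chi(\bar E,\bar E)$ of a matrix factorization is at least
the dimension of the ideal that its Chern character generates in the Milnor ring.
For threefolds, equality holds exactly when the corresponding divisor class is
Cohen--Macaulay. We deduce that on a threefold the Euler form of a nontrivial
divisor class is at least half the multiplicity, and that linear growth is best
possible. We also prove the inequality, in any even number of variables, for the
classes obtained by adding plane curve singularities.
\end{abstract}

\section*{Introduction}

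Let $\w\in R=k[[x_1,\ldots,x_n]]$ be an isolated singularity, and let
$\cA_\w=R/(\pa_1\w,\ldots,\pa_n\w)$ be its Milnor ring. Morphisms between two
matrix factorizations $\bar E=(E,\delta_E)$ and $\bar F$ of $\w$, taken up to
homotopy, form a finite-dimensional $\Z/2$-graded space. Its Euler characteristic
is the {\it Euler form} $\chi(\bar E,\bar F)$, which agrees up to sign with
Hochster's theta pairing \cite{Ho}. Polishchuk and Vaintrob \cite{PV} computed the
Chern character $\ch(\bar E)\in\cA_\w\cdot d\mathbf{x}$ and proved the
Hirzebruch--Riemann--Roch formula
\begin{equation}\label{HRR}
\chi(\bar E,\bar F)=(-1)^{\binom n2}\Res\bigl(\ch(\bar E)\cdot\ch(\bar F)\bigr).
\end{equation}

The sign of $\chi(\bar E,\bar E)$ cannot be read from \eqref{HRR}. It was
determined for graded rings by Moore, Piepmeyer, Spiroff and Walker \cite{MPSW},
for threefolds by Dao and Kurano \cite{DK}, and in general in characteristic zero
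by Brown and Walker \cite{BW}: the Euler form is positive semidefinite. Since it
takes integer values, the next question is how small its nonzero values can be.
An inequality that is homogeneous in $\ch(\bar E)$, such as the Hodge--Riemann
relations, cannot answer this.

We compare the Euler form with the number
$$\ell(\bar E)=\dim_k\ \cA_\w\cdot\ch(\bar E),$$
which does not change when the Chern character is rescaled. If $\bar E$ extends to
the first order deformation $\w+\epsilon g$, then $g\cdot\ch(\bar E)=0$. So
$\ell(\bar E)$ counts the conditions that the Chern character imposes on
deformations of $\w$. For homogeneous $\w$ it is the length of the Artinian
Gorenstein algebra of the corresponding Hodge class (see \cite{Otw} for this
algebra and \cite{FK} for the comparison of the two classes). The subject of the
paper is the inequality
\begin{equation}\label{main}
\chi(\bar E,\bar E)\ \ge\ \ell(\bar E).
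\end{equation}
It is a local analog of the linear bound predicted by the tadpole conjecture of
\cite{BBGL}. For odd $n$ both sides are zero.

Our results are as follows. Let $n=4$, so that $S=R/(\w)$ is a normal threefold
singularity. A matrix factorization $\bar E$ determines a reflexive $S$-module $L$
of rank one, the determinant of its cokernel. We show in Theorem \ref{main-thm}
that
\begin{equation}\label{formula}
\chi(\bar E,\bar E)=\dim_k R/\fa(L)+\dim_k\Ext^2_R(L,L),
\end{equation}
where $\fa(L)$ is an ideal that annihilates $\ch(\bar E)$. This gives
\eqref{main}. Moreover,
\begin{equation}\label{criterion}
\chi(\bar E,\bar E)=\ell(\bar E)\quad\Longleftrightarrow\quad
L\text{ is Cohen--Macaulay}.
\end{equation}
By \eqref{HRR}, the condition on the left involves only one element of the Milnor
ring. Thus the Chern character decides whether a divisor class comes from a
presentation of $\w$ as a determinant.

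Combining \eqref{formula} with the explicit formula for the Chern character we
obtain, again for $n=4$, the bound
\begin{equation}\label{mult}
\chi(\bar E,\bar E)\ \ge\ \tfrac12\mult(\w)\qquad\text{whenever }L\not\simeq S
\end{equation}
(see Theorem \ref{mult-thm}). It is attained by the node. Example \ref{linear-ex}
shows that no superlinear bound in the multiplicity is possible.

Finally, we prove that \eqref{main} survives the addition of a plane curve
singularity, for all integer combinations of external products (see Theorem
\ref{TS-thm}). In particular, it holds for every matrix factorization of a
singularity of corank at most four, in any number of variables (see Corollary
\ref{all-cor}).

This falls short of a general theorem. We do not know whether \eqref{main} holds
for an arbitrary singularity in six or more variables. Remark \ref{limit-rem}
explains where our argument stops.

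The closest earlier works are those of Dao \cite{Dao} and of Dao and Kurano
\cite{DK}, which show that the theta pairing is definite on the class group of a
threefold. From them we take the idea of passing to a module of rank one and of
using the vanishing of its first self-extensions. The comparison of homological
invariants over $R$ and over $S$ goes back to Hochster \cite{Ho}. Our contribution
is to keep the term that a proof of positivity can discard, and to relate it to
the Chern character.

Section \ref{prelim-sec} fixes the facts about Chern characters that we use.
Section \ref{three-sec} treats threefolds and contains the proofs of
\eqref{formula}, \eqref{criterion} and \eqref{mult}. Section \ref{higher-sec}
passes to higher dimensions by deforming a plane curve so that its branches meet
only in pairs.

\bigskip

\noindent
{\it Notations and conventions.} The field $k$ is algebraically closed of
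characteristic zero, and $\dim$ of a vector space means dimension over $k$. We
write $\m$ for the maximal ideal of $R$. The potential $\w$ lies in $\m^2$, and
$\mult(\w)$ is the largest $d$ with $\w\in\m^d$. Modules are finitely generated.
Brackets denote supercommutators. A Cohen--Macaulay $S$-module is always
understood to be maximal.

\section{Chern characters}\label{prelim-sec}

\subsection{Known results}

Let $\HMF(\w)$ be the homotopy category of matrix factorizations of $\w$, and let
$K(\w)$ be its Grothendieck group. Every element of $K(\w)$ is the class of an
object. By the theorems of Eisenbud \cite{Eis} and Buchweitz \cite{Bu}, taking
cokernels identifies $\HMF(\w)$ with the stable category of Cohen--Macaulay
$S$-modules, and also with the quotient of $D^b(S)$ by the perfect complexes.

We write $M^{\st}$ for the factorization corresponding to an $S$-module $M$. Its
class in $K(\w)$ is additive in short exact sequences. One has
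\begin{equation}\label{stable-ext}
\Hom^{j \bmod 2}_\w(M^{\st},N^{\st})\simeq\Ext^j_S(M,N)
\end{equation}
for $j\gg0$, and for all $j\ge1$ if $M$ is Cohen--Macaulay. If
$\w=\sum_{i=1}^g a_ib_i$ and $b_1,\ldots,b_g$ is a regular sequence, then
$(R/(b_1,\ldots,b_g))^{\st}$ is the Koszul factorization
$\{\mathbf a,\mathbf b\}$. This is the exterior algebra of $R^g$ with the
differential $\sum_i (a_i\, e_i\wedge{}+b_i\,\iota(e_i^*))$
(see \cite[Sec.~2.3]{PV}).

Set $H(\w)=\Omega^n/d\w\wedge\Omega^{n-1}=\cA_\w\cdot d\mathbf x$, where
$\Omega^\bullet$ denotes continuous differential forms. We identify $H(\w)$ with
$\cA_\w$ when coordinates are fixed. We use the following three theorems.

\begin{enumerate}
\item[(a)] The boundary-bulk map $\tau^{\bar E}:\Hom^*_\w(\bar E,\bar E)\to H(\w)$
is given by
\begin{equation}\label{tau}
\tau^{\bar E}(\alpha)=\str(\pa_n\delta_E\cdots\pa_1\delta_E\,\alpha)\,d\mathbf x
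=\frac{(-1)^n}{n!}\str\bigl((d\delta_E)^{\wedge n}\alpha\bigr),
\end{equation}
and $\ch(\bar E)=\tau^{\bar E}(\id)$ \cite[Thm.~3.2.3, Cor.~3.2.4]{PV}.
\item[(b)] Formula \eqref{HRR} holds, where $\Res$ is the Grothendieck residue on
$\cA_\w$ \cite[Thm.~4.1.4]{PV}.
\item[(c)] The Kapustin--Li pairing
$(\alpha,\beta)\mapsto\Res\tau^{\bar E}(\alpha\beta)$ on
$\Hom^*_\w(\bar E,\bar E)$ is nondegenerate \cite{Mur}.
\end{enumerate}

The differential of a cone is block triangular, so $\ch$ is a homomorphism
$K(\w)\to H(\w)$. For $\gamma\in K(\w)$ we put
$$\chi(\gamma)=\chi(\gamma,\gamma),\qquad \ell(\gamma)=\dim R\cdot\ch(\gamma).$$
Both numbers depend only on $\ch(\gamma)$.

Let $\Ann(\bar E)$ be the ideal of all $g\in R$ such that $g\cdot\id_E$ is
null-homotopic. Since $\tau^{\bar E}$ is $R$-linear,
\begin{equation}\label{ann}
\Ann(\bar E)\cdot\ch(\bar E)=0.
\end{equation}

\subsection{Two lemmas}

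\begin{lem}\label{koszul-lem}
A Koszul factorization with $g>n/2$ pairs $(a_i,b_i)$ has zero Chern character.
\end{lem}

\begin{proof}
By \eqref{tau}, it suffices to show that any product of $n$ operators taken from
the $2g$ operators $e_i\wedge{}$, $\iota(e_i^*)$ has supertrace zero. Write the
exterior algebra as the tensor product of the algebras $\bigwedge(e_i)$. Up to
sign, the supertrace is the product of the supertraces on these factors. Since
$n<2g$, for some $i$ one of the two operators does not occur. On that factor we
get the identity or a nilpotent operator, and both have supertrace zero.
\end{proof}

\begin{lem}\label{pull-lem}
Let $\pi:R\to R'$ be a finite local $k$-algebra homomorphism of degree $e$ between
power series rings in $n$ variables. Assume that $\w$ and $\pi(\w)$ are isolated
singularities. Then for $\gamma\in K(\w)$ we have
$$\ch(\pi^*\gamma)=\pi^*\ch(\gamma),\qquad\chi(\pi^*\gamma)=e\cdot\chi(\gamma),
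\qquad\ell(\pi^*\gamma)\le e\cdot\ell(\gamma).$$
\end{lem}

\begin{proof}
The first equality follows from the second expression in \eqref{tau}. The ring
$R'$ is a free $R$-module of rank $e$, which gives the second. If $I\subset R$ is
the annihilator of $\ch(\gamma)$, then $IR'$ annihilates $\pi^*\ch(\gamma)$, and
$\dim R'/IR'=e\cdot\ell(\gamma)$.
\end{proof}

\section{Threefold singularities}\label{three-sec}

\subsection{Change of rings}

In this subsection $n$ is arbitrary. Let $U$ be the punctured spectrum of $S$. For
an $S$-module $M$ the complex $M\otimes^{\mathbb L}_RS$ has two homology modules,
both isomorphic to $M$. This gives a triangle
\begin{equation}\label{triangle}
M[1]\to M\otimes^{\mathbb L}_RS\to M\xrightarrow{\ \eta_M\ }M[2].
\end{equation}

\begin{defn}
We denote by $\fa(M)\subset R$ the annihilator of $\eta_M\in\Ext^2_S(M,M)$.
\end{defn}

The complex $M\otimes^{\mathbb L}_RS$ is perfect over $S$, so $\eta_M$ becomes
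invertible in $\HMF(\w)$. Therefore
\begin{equation}\label{a-ann}
\fa(M)\subset\Ann(M^{\st}).
\end{equation}

\begin{prop}\label{change-prop}
Let $M$ be an $S$-module that is locally free on $U$. Then
\begin{align*}
\chi(M^{\st},M^{\st})={}&\dim\bigl(\End_S(M)\cdot\eta_M\bigr)-\dim\Ext^1_S(M,M)\\
&+\sum_{i\ge2}(-1)^i\dim\Ext^i_R(M,M).
\end{align*}
\end{prop}

\begin{proof}
Put $X^i=\Ext^i_S(M,M)$ and $Y^i=\Ext^i_R(M,M)$. Away from the closed point $M$ is
locally free over $S$, so it has projective dimension at most one over $R$ there.
Hence $X^i$ is finite-dimensional for $i\ge1$, and $Y^i$ for $i\ge2$. Also $Y^i=0$
for $i>n$.

Applying $\Hom_S(-,M)$ to \eqref{triangle} gives, for every $j>n+2$, an exact
sequence of finite-dimensional spaces
$$0\to X^0\eta_M\to X^2\to Y^2\to X^1\to X^3\to Y^3\to X^2\to X^4\to\cdots
\to X^{j-2}\to X^j\to0.$$
Its Euler characteristic vanishes, so
$$\sum_{i=2}^j(-1)^i\dim X^i-\sum_{i=1}^{j-2}(-1)^i\dim X^i
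=\dim X^0\eta_M+\sum_{i\ge2}(-1)^i\dim Y^i.$$
For $j\gg0$ the left-hand side equals $\chi(M^{\st},M^{\st})+\dim X^1$ by
\eqref{stable-ext}.
\end{proof}

\subsection{Reduction to rank one}

Let now $n=4$. Then $S$ is a normal Gorenstein domain of dimension three, and $U$
is regular.

\begin{lem}\label{curve-lem}
If the support of an $S$-module $N$ has dimension at most one, then
$\ch(N^{\st})=0$.
\end{lem}

\begin{proof}
For $N=k$ this follows from Lemma \ref{koszul-lem}. By additivity it remains to
treat the normalization $N\simeq k[[t]]$ of a one-dimensional domain $R/\fp$ with
$\w\in\fp$.

We can choose the coordinates so that $x_1\notin\fp$ and $\w|_{x_1=0}$ is an
isolated singularity. Indeed, by finite determinacy we may assume that $\w$ is a
polynomial, and then a general linear form works by Bertini's theorem. We choose
$t$ so that $x_1$ acts on $N$ as $t^a$ for some $a\ge1$. Let $x_i$ act as
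$\varphi_i(t)$ for $i=2,3,4$.

Consider the map $\pi:R\to R'=k[[y,x_2,x_3,x_4]]$ given by $x_1\mapsto y^a$. A
critical point of $\pi(\w)$ lies over a critical point of $\w$ or of
$\w|_{x_1=0}$, so $\pi(\w)$ is an isolated singularity. We have
$$R'\otimes_RN=k[[t,y]]/(y^a-t^a).$$
This module embeds, with cokernel of finite length, into the direct sum of its
branches $t=\zeta y$, where $\zeta^a=1$. As an $R'$-module such a branch is
$$R'/\bigl(x_2-\varphi_2(\zeta y),\ x_3-\varphi_3(\zeta y),\
x_4-\varphi_4(\zeta y)\bigr).$$
Its stabilization is a Koszul factorization with three pairs. Lemmas
\ref{koszul-lem} and \ref{pull-lem} now give $\pi^*\ch(N^{\st})=0$.

It remains to see that $\pi^*:H(\w)\to H(\pi(\w))$ is injective. Suppose that
$\pi^*\omega=d\pi(\w)\wedge\nu$. After averaging we may assume that $\nu$ is
invariant under the substitutions $y\mapsto\zeta y$. An invariant form is a
pullback $\pi^*\nu_0$, and then $\omega=d\w\wedge\nu_0$.
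\end{proof}

For a matrix factorization $\bar E$ whose cokernel $M$ has rank $\rho$ over $S$,
set
$$\det(\bar E)=\bigl({\textstyle\bigwedge^\rho_S}M\bigr)^{**}.$$
This is a reflexive $S$-module of rank one.

\begin{prop}\label{det-prop}
If $L=\det(\bar E)$, then $\ch(\bar E)=\ch(L^{\st})$.
\end{prop}

\begin{proof}
Consider the Grothendieck group of $S$-modules modulo the classes of modules
supported in codimension at least two. Since $S$ is a normal domain, the rank and
the determinant identify it with $\Z\oplus\Cl(S)$ \cite[Ch.~VII, \S4]{Bou}. So
$[M]-[L]-(\rho-1)[S]$ is a combination of classes of modules supported in
dimension at most one. Now use $S^{\st}=0$ and Lemma \ref{curve-lem}.
\end{proof}

The next fact is standard; it is the one exploited in \cite{Dao} and \cite{DK}.

\begin{lem}\label{rigid-lem}
Let $L$ be a reflexive $S$-module of rank one. Then $\End_S(L)=S$ and
$\Ext^1_S(L,L)=0$.
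\end{lem}

\begin{proof}
A module of depth at least two coincides with its module of sections over $U$.
This applies to $S$, to $L$ and to any extension of $L$ by itself. The restriction
$L|_U$ is a line bundle, so $\End_S(L)=\Gamma(U,\cO)=S$. A self-extension of $L$
splits over $U$, because $H^1(U,\cO)=H^2_\m(S)=0$. Taking sections, we see that it
splits.
\end{proof}

\subsection{The inequality and the case of equality}

\begin{thm}\label{main-thm}
Let $\w\in k[[x_1,\ldots,x_4]]$ be an isolated singularity, let $\bar E$ be a
matrix factorization of $\w$, and let $L=\det(\bar E)$.

\noindent
(i) We have
$$\chi(\bar E,\bar E)=\dim R/\fa(L)+\dim\Ext^2_R(L,L),\qquad
\fa(L)\cdot\ch(\bar E)=0.$$
In particular, $\chi(\bar E,\bar E)\ge\ell(\bar E)$.

\noindent
(ii) The equality $\chi(\bar E,\bar E)=\ell(\bar E)$ holds if and only if $L$ is
Cohen--Macaulay. In this case the annihilator of $\ch(\bar E)$ is $\Ann(L^{\st})$.
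\end{thm}

\begin{proof}
(i) By Proposition \ref{det-prop} and \eqref{HRR}, we may replace $\bar E$ with
$L^{\st}$. Apply Proposition \ref{change-prop} to $L$. By Lemma \ref{rigid-lem},
its first term is $\dim R/\fa(L)$ and its second term is zero. The depth of $L$ is
at least two, so its projective dimension over $R$ is at most two. Thus only the
term $i=2$ of the sum remains. The equality $\fa(L)\cdot\ch(L^{\st})=0$ follows
from \eqref{a-ann} and \eqref{ann}.

(ii) If the equality holds, then $\Ext^2_R(L,L)=0$ by part (i). As the projective
dimension is at most two,
$$\Ext^2_R(L,L)\simeq\Ext^2_R(L,R)\otimes_RL.$$
Nakayama's lemma gives $\Ext^2_R(L,R)=0$. Hence $L$ has projective dimension one
over $R$, that is, $L$ is Cohen--Macaulay.

Conversely, let $L$ be Cohen--Macaulay. Then $\Hom^1_\w(L^{\st},L^{\st})=0$ by
\eqref{stable-ext} and Lemma \ref{rigid-lem}. The space
$\Hom^0_\w(L^{\st},L^{\st})$ is a quotient of $\End_S(L)=S$, so it equals
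$R/\Ann(L^{\st})$. Suppose that $g\cdot\ch(L^{\st})=0$. Every endomorphism is of
the form $h\cdot\id$, and $\tau^{L^{\st}}(gh\cdot\id)=0$. The nondegeneracy of the
Kapustin--Li pairing gives $g\in\Ann(L^{\st})$. Together with \eqref{ann} this
shows that
$$\ell(L^{\st})=\dim R/\Ann(L^{\st})=\chi(L^{\st},L^{\st}).\qedhere$$
\end{proof}

A nonfree Cohen--Macaulay module $L$ of rank one is the cokernel of an $s\times s$
matrix $A$ with entries in $\m$ and $\det A=\w$, where $s\ge2$. We denote the
corresponding factorization $(A,\operatorname{adj}A)$ by $\bar E_A$. Its
annihilator is the preimage in $R$ of the image of $L^*\otimes L\to S$. The module
$L^*$ is generated by the rows of $\operatorname{adj}A$. So this annihilator is
the ideal $I(A)$ generated by the minors of $A$ of size $s-1$, and
\begin{equation}\label{det-eq}
\chi(\bar E_A,\bar E_A)=\ell(\bar E_A)=\dim R/I(A).
\end{equation}

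Applying the theorem to a sum of two such factorizations bounds the off-diagonal
values of the Euler form.

\begin{cor}
If $\w=\det A=\det B$ as above, then
$$|\chi(\bar E_A,\bar E_B)|\le\dim R/(I(A)+I(B)).$$
\end{cor}

\begin{proof}
Let $c_A$, $c_B$ be the two Chern characters. Let $l_A$, $l_B$ and $l$ be the
colengths of $I(A)$, $I(B)$ and $I(A)+I(B)$. The element $(c_A,\pm c_B)$ generates
in $Rc_A\oplus Rc_B$ a submodule isomorphic to $R/(I(A)\cap I(B))$, which has
dimension $l_A+l_B-l$.

The kernel of the addition map $Rc_A\oplus Rc_B\to\cA_\w$ is isomorphic to
$Rc_A\cap Rc_B$, which is annihilated by $I(A)+I(B)$. Since $\cA_\w$ is
Gorenstein, this kernel has dimension at most $l$. Therefore, for both signs,
$$l_A+l_B\pm2\chi(\bar E_A,\bar E_B)\ \ge\ \dim R\,(c_A\pm c_B)\ \ge\
l_A+l_B-2l.\qedhere$$
\end{proof}

\begin{ex}
Let $\w=x_1x_2-x_3x_4$, and let $L$ be the $j$th symbolic power of the ideal
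$(x_1,x_3)\subset S$, where $j\ge1$. Then $\chi(L^{\st},L^{\st})=j^2$ and
$\ell(L^{\st})=1$. So $L$ is Cohen--Macaulay only for $j=1$. For $j=2$ the module
$L$ has three generators and $\Ext^2_R(L,R)=k$, and \eqref{formula} reads $4=1+3$.
\end{ex}

\subsection{The Euler form and the multiplicity}

In the next lemma and proposition $n\ge1$ is arbitrary.

\begin{lem}\label{hensel-lem}
Let $(E,\delta)$ be a matrix factorization of any $v\in R$, and suppose that
$\m^N\subset\Ann(E,\delta)$. Then for every $g\in\m^{2N+1}$ there is a
factorization $(E,\delta')$ of $v+g$ such that
$\delta'\equiv\delta \bmod \m^{N+1}$ and $\m^N\subset\Ann(E,\delta')$.
\end{lem}

\begin{proof}
The element $g$ is a finite sum of elements $ct^2$ with $c\in\m$ and
$0\ne t\in\m^N$. Since the hypothesis is reproduced in the conclusion, we may
assume that $g=ct^2$.

Choose an odd operator $\lambda$ with $[\delta,\lambda]=t$. Then $\lambda^2$
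commutes with $\delta$. The equation $P+\lambda^2P^2=c$ has a solution
$$P=c-c^2\lambda^2+2c^3\lambda^4-\cdots,$$
which converges $\m$-adically and commutes with $\delta$ and $\lambda$. Put
$\delta'=\delta+t\lambda P$. Then $\delta'\equiv\delta\bmod\m^{N+1}$ and
$$\delta'^2=v+t^2P+t^2\lambda^2P^2=v+g.$$

We have $[\delta',\lambda]=tu$, where $u=1+2\lambda^2P$ is invertible and commutes
with $\delta'$. Hence $t\in\Ann(E,\delta')$. Now let $t'\in\m^N$, and write
$t'=[\delta,\lambda']$. Then $[\delta',\lambda']=t'+tz$ with
$z=[\lambda P,\lambda']$. This identity shows that $tz$, and hence $z$, commutes
with $\delta'$. So $tz$ is null-homotopic for $\delta'$, and the same holds for
$t'$.
\end{proof}

\begin{prop}\label{mult-prop}
Let $\bar E$ be a matrix factorization of an isolated singularity $\w$. If
$\m^N\subset\Ann(\bar E)$ and $\chi(\bar E,\bar E)\ne0$, then $\mult(\w)\le2N$.
\end{prop}

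\begin{proof}
Suppose that $\w\in\m^{2N+1}$. Lemma \ref{hensel-lem} with $g=-\w$ gives an odd
operator $\delta'\equiv\delta_E\bmod\m^{N+1}$ such that $\delta'^2=0$ and
$[\delta',\lambda]=t$ for some $\lambda$ and some nonzero $t\in R$.

Each $\pa_i\delta'$ anticommutes with $\delta'$. So for
$z=\pa_n\delta'\cdots\pa_1\delta'$ we have $tz=[\delta',\lambda z]$, and therefore
$\str(z)=0$. Since $\pa_i\delta_E\equiv\pa_i\delta'\bmod\m^N$, the power series
$$c=\str(\pa_n\delta_E\cdots\pa_1\delta_E)$$
lies in $\m^N$. It represents $\ch(\bar E)$, which is annihilated by $\m^N$ by
\eqref{ann}. Thus $c^2=0$ in $\cA_\w$, and \eqref{HRR} gives
$\chi(\bar E,\bar E)=0$, a contradiction.
\end{proof}

\begin{thm}\label{mult-thm}
Let $\w$ be an isolated singularity in four variables. If $\det(\bar E)$ is not
free, then
$$\chi(\bar E,\bar E)\ge\tfrac12\mult(\w).$$
\end{thm}

\begin{proof}
Let $L=\det(\bar E)$ and $N=\chi(\bar E,\bar E)=\chi(L^{\st},L^{\st})$. If $N=0$,
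then Theorem \ref{main-thm} shows that $L$ is Cohen--Macaulay and $\fa(L)=R$. In
that case $L^{\st}=0$ by \eqref{a-ann}, so $L$ is free. Hence $N>0$.

By Theorem \ref{main-thm}(i), the ideal $\fa(L)$ has colength at most $N$.
Therefore $\m^N\subset\fa(L)\subset\Ann(L^{\st})$. Now apply Proposition
\ref{mult-prop} to $L^{\st}$.
\end{proof}

\begin{ex}\label{linear-ex}
Let $d\ge3$, let $R=k[[x,y,z,t]]$, and put $u=t^{d-2}$. The matrix
$$A_0=\begin{pmatrix}u&z&-y\\-z&u&x\\y&-x&u\end{pmatrix}$$
has determinant $u(u^2+x^2+y^2+z^2)$, which is of multiplicity $d$. Its
$2\times2$ minors generate the ideal
$$(xy,\ xz,\ yz,\ ux,\ uy,\ uz,\ u^2+x^2,\ u^2+y^2,\ u^2+z^2).$$
This ideal has colength $6$ in $k[[x,y,z,u]]$, hence colength $6(d-2)$ in $R$.

Let $A$ be the sum of $A_0$ and a general matrix of forms of large degree. The
ideal of minors is unchanged, by Nakayama's lemma, and so is the multiplicity of
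the determinant. By Bertini's theorem the map from $\mathbb A^4\setminus0$ to the
space of matrices is transverse to the rank strata. So $\w=\det A$ is an isolated
singularity of multiplicity $d$, and \eqref{det-eq} gives
$$\chi(\bar E_A,\bar E_A)=6(d-2).$$
Thus the order of growth in Theorem \ref{mult-thm} cannot be improved.
\end{ex}

\section{Higher dimensions}\label{higher-sec}

\subsection{Adding a plane curve singularity}

Let $f\in R'=k[[u,v]]$ be an isolated singularity with irreducible factors
$f_1,\ldots,f_r$. Put $P_a=(R'/f_a)^{\st}$, and put $m_{ab}=\dim R'/(f_a,f_b)$ for
$a\ne b$. The periodic resolution of $R'/f_a$ over $R'/f$ gives
\begin{equation}\label{curve-chi}
\chi(P_a,P_b)=-m_{ab}\quad(a\ne b),\qquad\chi(P_a,P_a)=\sum_{b\ne a}m_{ab}.
\end{equation}
The group $K(f)$ is generated by the classes of the $P_a$ and of $k^{\st}$, and
$\ch(k^{\st})=0$ by Lemma \ref{koszul-lem}.

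Consider the module of finite length
$$C=\coker\Bigl(R'\to\bigoplus_aR'/(f_a)\Bigr),$$
and let $e_a\in C$ be the image of the generator of the $a$th summand. Additivity
gives $\sum_a\ch(P_a)=0$, and \eqref{ann} gives $f_a\ch(P_a)=0$. So there is an
$R'$-linear map
\begin{equation}\label{C-map}
C\to\cA_f,\qquad e_a\mapsto\ch(P_a).
\end{equation}

\begin{lem}\label{nodes-lem}
Let $\cA$ be a finite-dimensional commutative $k$-algebra, and let
$c_1,\ldots,c_r\in\cA$. Then the $R'\otimes\cA$-submodule of $C\otimes\cA$
generated by $\sum_ae_a\otimes c_a$ has dimension at most
$$\sum_{a<b}m_{ab}\cdot\dim\cA\,(c_a-c_b).$$
\end{lem}

\begin{proof}
Let $T=R'[[t]]$ and $F_a=f_a-\lambda_at$ with $\lambda_a\in k$. For $a\ne b$ the
elements $F_a,F_b,t$ form a regular sequence. So $T/(F_a,F_b)$ is a free
$k[[t]]$-module of rank $m_{ab}$.

No minimal prime of $(F_a,F_b)$ contains $t$. Hence such a prime contains
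$f_j-\lambda_jt$ for at most one value of $\lambda_j$. Choosing the constants one
after another, we can arrange that the maximal ideal is the only prime of $T$ that
contains three of the $F_a$.

Set $\widetilde C=\coker\bigl(T\to\bigoplus_aT/(F_a)\bigr)$, so that
$\widetilde C/t\widetilde C=C$. Forgetting the summands one at a time gives a
filtration of $\widetilde C$ with quotients $T/(F_b,F_1\cdots F_{b-1})$. These are
free of finite rank over $k[[t]]$, and hence so is $\widetilde C$. The map
$$\widetilde C\to\bigoplus_{a<b}T/(F_a,F_b),\qquad(g_a)\mapsto(g_a-g_b),$$
is an isomorphism at every prime that contains at most two of the $F_a$. So it
becomes an isomorphism after inverting $t$, and in particular it is injective.

Let $\widetilde N\subset\widetilde C\otimes\cA$ be the $T\otimes\cA$-submodule
generated by $\sum_ae_a\otimes c_a$. The above map embeds it into
$$\bigoplus_{a<b}T/(F_a,F_b)\otimes\cA\,(c_a-c_b).$$
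So $\widetilde N$ is a free $k[[t]]$-module whose rank is at most the number in
the statement. Finally, $\widetilde N/t\widetilde N$ maps onto the submodule of
$C\otimes\cA$ that we want to bound.
\end{proof}

In the next theorem $\w$ is an isolated singularity in an even number $n$ of
variables. We allow $n=0$, with the conventions $\cA_\w=k$, $K(\w)=\Z$,
$\ch(\gamma)=\gamma$ and $\chi(\gamma)=\gamma^2$. In this case
$\chi\ge\ell$ holds because a nonzero square of an integer is at least one.

\begin{thm}\label{TS-thm}
Let $\Gamma\subset K(\w)$ be a subgroup on which $\chi\ge\ell$. Then $\chi\ge\ell$
on the image of the external product map $K(f)\otimes\Gamma\to K(f\oplus\w)$.
\end{thm}

\begin{proof}
The Euler form is multiplicative under external products, by the K\"unneth
formula. By \eqref{tau}, so is the Chern character, up to a universal sign, under
the identification $\cA_{f\oplus\w}=\cA_f\otimes\cA_\w$. Products with $k^{\st}$
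have zero Chern character and can be dropped. So it suffices to consider a class
$$\gamma=\sum_a[P_a]\boxtimes\gamma_a,\qquad\gamma_a\in\Gamma.$$
By \eqref{curve-chi},
$$\chi(\gamma)=\sum_{a<b}m_{ab}\cdot\chi(\gamma_a-\gamma_b).$$
Up to sign, $\ch(\gamma)$ is the image of $\sum_ae_a\otimes\ch(\gamma_a)$ under
the map $C\otimes\cA_\w\to\cA_f\otimes\cA_\w$ induced by \eqref{C-map}. Lemma
\ref{nodes-lem} gives
$$\ell(\gamma)\le\sum_{a<b}m_{ab}\cdot\ell(\gamma_a-\gamma_b).$$
It remains to apply the hypothesis to the classes $\gamma_a-\gamma_b\in\Gamma$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{all-cor}
(i) The inequality \eqref{main} holds for every matrix factorization of an
isolated singularity whose Hessian matrix at the origin has corank at most four.

\noindent
(ii) Let $\w_0$ be an isolated singularity in four variables, and let
$f^{(1)},\ldots,f^{(q)}$ be isolated singularities in two variables. Let
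$n=4+2q$, and let $g_1,\ldots,g_4,u_1,v_1,\ldots,u_q,v_q$ be a system of
parameters of $R$ such that
$$\w=\w_0(g_1,\ldots,g_4)+f^{(1)}(u_1,v_1)+\cdots+f^{(q)}(u_q,v_q)$$
is an isolated singularity. Then \eqref{main} holds on the image of
$K(\w_0)\otimes K(f^{(1)})\otimes\cdots\otimes K(f^{(q)})$ in $K(\w)$.
\end{cor}

\begin{proof}
(ii) When the parameters are the coordinates, this follows from Theorems
\ref{main-thm} and \ref{TS-thm} by induction on $q$. The general case then follows
from Lemma \ref{pull-lem}.

(i) For odd $n$ the operator in \eqref{tau} with $\alpha=\id$ is odd, so the Chern
character and both sides of \eqref{main} vanish. For $n=2$ apply Theorem
\ref{TS-thm} to the potential in zero variables. For even $n\ge4$ the splitting
lemma gives
$$\w=\w_0\oplus u_1v_1\oplus\cdots\oplus u_qv_q$$
with $\w_0$ in four variables. By Kn\"orrer periodicity \cite{Kn}, the map in (ii)
is then surjective.
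\end{proof}

\begin{rem}\label{limit-rem}
Proposition \ref{change-prop} and the inclusion \eqref{a-ann} hold for all $n$.
What is special to $n=4$ is that every Chern character comes from a module that is
locally free on $U$, has no self-extensions and has projective dimension at most
two over $R$. For $n\ge6$ the ring $S$ is factorial, so modules of rank one no
longer provide such representatives. We have no way to control the negative terms
of Proposition \ref{change-prop} for a general class.
\end{rem}

\end{document}
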